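\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hG}{\widehat G}

\title{Sharp local converse theorems for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ large. We determine how many twists are needed to recover the standard lift of a Langlands parameter of type $F_4$, $E_6$ or $E_7$ from its gamma factors. The optimal rank is $11$ for $F_4$ and $E_6$. For $E_7$, rank $27$ suffices, and it is optimal when $q\not\equiv\pm1 \pmod 9$. Unlike the optimal ranks for the classical groups and $G_2$, these numbers are smaller than half the dimension of the standard representation. For $E_8$ we obtain upper and lower bounds.
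\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $F$ be a finite extension of $\Q_p$ whose residue field has $q$ elements. Let $W_F$ be its Weil group and $\psi$ a non-trivial additive character. Let $\hG$ be the simply connected complex group of type $F_4$, $E_6$, $E_7$ or $E_8$. Let $r$ be its standard representation, of dimension $26$, $27$, $56$ or $248$ respectively. To a Langlands parameter $\phi:W_F\times\SL_2(\C)\to\hG$ we attach the semisimple representation
\[
V_\phi(w)=r\circ\phi\left(w,{\rm diag}(|w|^{1/2},|w|^{-1/2})\right)
\]
of $W_F$. For every irreducible representation $\tau$ of $W_F$ we have $\gamma(s,(r\circ\phi)\otimes\tau,\psi)=\gamma(s,V_\phi\otimes\tau,\psi)$. Taken together, these factors determine $V_\phi$. If $\phi$ is tempered, $V_\phi$ in turn determines $r\circ\phi$.

Following \cite{AS}, we call two representations $V$ and $V'$ of $W_F$ \emph{$\gamma$-equivalent to level $m$} if
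\[
\gamma(s,V\otimes\tau,\psi)=\gamma(s,V'\otimes\tau,\psi)\qquad\text{for all irreducible $\tau$ with }\dim\tau\le m .
\]
The local converse problem asks for the least integer $m=m(\hG,F)$ such that $\gamma$-equivalence of $V_\phi$ and $V_{\phi'}$ to level $m$ always implies $V_\phi\simeq V_{\phi'}$.

Throughout the article we assume that \emph{$p$ is large}. This means $p>C\cdot e(F/\Q_p)$, where $C$ is an absolute constant which we do not compute. The condition holds at all but finitely many places of any number field. Our results are the following.

\begin{thma}[Theorem \ref{T:upper} and Proposition \ref{P:F4}]
We have $m(F_4,F)=m(E_6,F)=11$.
\end{thma}

\begin{thmb}[Theorem \ref{T:upper} and Proposition \ref{P:E7}]
We have $m(E_7,F)\le27$, with equality if $q\not\equiv\pm1\pmod 9$.
\end{thmb}

\begin{rmk}\noindent
\begin{itemize}
\item[(1)] For $\GL_N$, twists of rank at most $[N/2]$ suffice. This was conjectured by Jacquet and proved by Chai \cite{Ch} and Jacquet--Liu \cite{JL}. Its consequences for parameters of other groups are studied by Matringe \cite{Ma}. For $F_4$, $E_6$, $E_7$ and $E_8$ it gives the bounds $13$, $13$, $28$ and $124$.
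\item[(2)] Adrian and Stevens \cite{AS} proved that $[\dim r/2]$ is the optimal rank for the split classical groups and for $G_2$, when $p$ is large. Theorems A and B show that this rule fails for the larger exceptional groups. We know of no earlier determination of the optimal rank for any of them.
\item[(3)] Pairs of supercuspidal representations of $\GL_N$ which are hard to separate are constructed in \cite{ALST}. Families for which fewer twists suffice are given in \cite{AHL}.
\end{itemize}
\end{rmk}

For $E_8$ we have not determined the optimal rank. We prove only the following bounds.

\begin{thmc}[Theorem \ref{T:upper} and Proposition \ref{P:E7}]
We have $m(E_8,F)\le120$. If $q\not\equiv\pm1\pmod 9$, then $m(E_8,F)\ge54$.
\end{thmc}

\begin{rmk}
The theorems concern parameters, and no local Langlands correspondence for exceptional groups is assumed. They identify $V_\phi$, which is all that these gamma factors can detect. We do not claim that $\phi$ and $\phi'$ are conjugate in $\hG$. The parameters giving the lower bounds are tempered and trivial on $\SL_2(\C)$.
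\end{rmk}

\subsection{Structure of the article}
In \S\,\ref{S:2}, we describe a representation by a finite configuration of points in $\overline F$. The wild part of a twisted epsilon factor is then governed by a locally analytic function of the twist. Equivalence to level $m$ bounds the Laurent coefficients of this function (Proposition \ref{P:sphere}).

The upper bounds are proved in \S\,\ref{S:3}. The main case is $E_6$. There we classify the large Galois orbits on the $27$ weights, recover the characters of the weights up to tame twists by \S\,\ref{S:2}, and remove these twists with the invariant cubic form. The lower bounds are proved in \S\,\ref{S:4}. The Appendix treats the tamely ramified part, which requires an estimate for Gauss sums.

\subsection{Notation}
The absolute value on $\overline F$ is normalized by $|\varpi|=q^{-1}$, where $\varpi$ is a fixed prime element of $F$. For a finite extension $K$ of $F$, denote by $\cO_K$, $\fp_K$ and $k_K$ its ring of integers, maximal ideal and residue field, and put $U_K^1=1+\fp_K$. We write $I_F\supset P_F\supset I_F^d$ $(d>0)$ for the inertia, wild inertia and upper ramification groups. Characters of $K^\times$ need not be unitary and are identified with characters of $W_K$. Induction from $W_K$ to $W_F$ is written $\Ind_K$. The \emph{leading term} of $z\in\overline F^\times$ is its class modulo elements of smaller absolute value.

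We take $\psi$ trivial on $\fp_F$ but not on $\cO_F$, and put $\psi_K=\psi\circ{\rm tr}_{K/F}$. We abbreviate $\varepsilon(1/2,\cdot\,,\psi_K)$ to $\varepsilon(\cdot)$. The standard properties of local factors \cite{Ta} are used without comment.

\section{Gamma factors of monomial representations}\label{S:2}

\subsection{Reduction to large constituents}
For a semisimple representation $V$ of $W_F$, write $V=V_{\le m}\oplus V_{>m}$ according to the dimensions of the irreducible constituents.

\begin{lm}\label{L:large}
Let $V$ and $V'$ have the same dimension and determinant, and be $\gamma$-equivalent to level $m$. Then $V_{\le m}\simeq V'_{\le m}$. If $V\not\simeq V'$, then $\dim V_{>m}\ge2m+2$.
\end{lm}

\begin{proof}
Let $d(\tau)$ be the multiplicity of $\tau$ in $V$ minus its multiplicity in $V'$. The order at $s=0$ of $\gamma(s,V\otimes\tau^\vee,\psi)/\gamma(s,V'\otimes\tau^\vee,\psi)$ is $d(\tau)-d(\tau|\cdot|)$. Since $d$ has finite support, $d(\tau)=0$ when $\dim\tau\le m$.

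Hence $V_{>m}$ and $V'_{>m}$ have the same dimension $N$ and the same determinant, and are $\gamma$-equivalent to level $m$. By \cite{HT} and \cite{He}, they correspond to the supercuspidal supports of two generic representations of $\GL_N(F)$. These have the same central character and the same gamma factors against $\GL_i(F)$ for $i\le m$. If $[N/2]\le m$, two such representations are isomorphic by \cite{Ch} and \cite{JL}.
\end{proof}

\subsection{The points of a representation}
Let $\Omega$ be the compositum of all extensions of $F$ of degree at most $27$. It is tame, and $e(\Omega/F)$ is bounded by an absolute constant. Since $p$ is large, $\log:U^1_\Omega\to\fp_\Omega$ is an isometric isomorphism. Extend it to a Galois equivariant homomorphism $\Omega^\times\to\fp_\Omega$ by $\log\varpi=0$. Put $f(z)=z\log z-z$. For $z,h\in\Omega$ with $|h|<|z|$, we have
\begin{equation}\label{E:Taylor}
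f(z+h)=f(z)+h\log z+\sum_{k\ge2}\frac{(-h)^kz^{1-k}}{k(k-1)} .
\end{equation}

Let $F\subset K\subset\Omega$. Every character of $K^\times$ has the form $\theta(z)=\theta_0(z)\psi_K(\beta\log z)$, with $\theta_0$ tamely ramified and $\beta\in K$ unique modulo $\cO_K$. If $|\beta|>1$, the formula for Gauss sums in \cite[\S23]{BH} reads
\begin{equation}\label{E:epsilon}
\varepsilon(\theta)=\theta_0(\beta)^{-1}\,g_K(\beta)\,\psi_K(-f(\beta)).
\end{equation}
Here $g_K(\beta)$ is $1$ or a normalized quadratic Gauss sum. It depends only on $\beta U_K^1$, and $u\mapsto g_K(u\beta)/g_K(\beta)$ is a character of $k_K^\times$ of order at most two.

For the rest of this section, fix $m\le27$ and two representations $V$, $V'$ of the same dimension, at most $27$, which are $\gamma$-equivalent to level $m$. We assume that each is given in the form $\bigoplus_i\Ind_{K_i}\theta_i$, and we choose $\beta_i\in K_i$ for each $\theta_i$.

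A \emph{point} is a pair $x=(i,g)$, where $g:K_i\to\Omega$ is an $F$-embedding. It has a field $K_x=gK_i$, a character $\theta_x=\theta_i\circ g^{-1}$ and a position $\beta_x=g\beta_i$. The group $W_F$ permutes the points, and the stabilizer of $x$ is $W_{K_x}$. The distance between $x$ and $y$ is $|\beta_x-\beta_y|$. Put $n_x=1$ for points of $V$ and $n_x=-1$ for points of $V'$, and define
\[
P(c)=\prod_x(\beta_x-c)^{n_x},\qquad \Phi(c)=\sum_xn_xf(\beta_x-c).
\]

Let $[L:F]\le m$, and let $c\in L$ satisfy $|\beta_x-c|>1$ for all $x$. Twist by $\Ind_L\chi$, where $\chi(z)=\chi_0(z)\psi_L(-c\log z)$ and $\chi_0$ is tamely ramified. Inductivity in degree zero and \eqref{E:epsilon} give
\begin{equation}\label{E:master}
\kappa(c)\,\chi_0(P(c))^{-1}\,\psi_L(-\Phi(c))=1 .
\end{equation}
Here $\kappa(c)$ is a constant times the product, over the $W_L$-orbits of points, of
\[
\left(\theta_{x,0}\big(N_{K_xL/K_x}(\beta_x-c)\big)^{-1}g_{K_xL}(\beta_x-c)\right)^{n_x}.
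\]
As $\chi_0$ is arbitrary, it follows that
\begin{equation}\label{E:P}
P(c)\in U_L^1 .
\end{equation}

The next proposition is the main result of this section. Given $a\in L$ and $\rho>1$, call a point $x$ \emph{outer} if $|\beta_x-a|>\rho$. Divide the other points into \emph{clusters}, two points being in the same cluster when their distance is less than $\rho$.

\begin{prop}\label{P:sphere}
Let $[L:F]\le m$, $a\in L$ and $\rho\in|L^\times|$ with $\rho>1$.
\begin{itemize}
\item[(1)] Let $\mathcal C$ be a cluster, and let $b\in\Omega$ be at distance less than $\rho$ from its points. Put $S_k=\sum_{x\in\mathcal C}n_x(\beta_x-b)^k$. Then $S_0=0$, $|S_1|\le1$, and $|S_k|<\rho^{k-1}$ for $k\ge2$.
\item[(2)] Put $T_0=\prod(\beta_x-a)^{n_x}$ and $T_k=\sum n_x(\beta_x-a)^{-k}$ for $k\ge1$, where $x$ runs over the outer points. Then $|T_0-1|<\rho^{-1}$ and $|T_k|<\rho^{-k-1}$.
\item[(3)] Suppose a cluster contains exactly one point $x$ of $V$, and $e(L/F)$ divides $e(K_x/F)$. Then it contains exactly one point $x'$ of $V'$. Moreover $K_{x'}=K_x$, and $\theta_{x'}/\theta_x$ is unramified.
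\end{itemize}
\end{prop}

The corresponding statement for radius one is proved in the Appendix.

\begin{prop}\label{P:tame}
Let $[L:F]\le m$, $a\in L$ and $\chi_a(z)=\psi_L(-a\log z)$. The tamely ramified parts of $V|_{W_L}\otimes\chi_a$ and $V'|_{W_L}\otimes\chi_a$ have isomorphic restrictions to $I_L$.
\end{prop}

To apply Proposition \ref{P:sphere} at a radius of order $e$ modulo $|L^\times|$, one needs an extension of $L$ of degree $e$. When there are only $2e$ points, degree $e-1$ is enough to find their positions.

\begin{cor}\label{C:Farey}
Let $e\ge2$ with $(e-1)[L:F]\le m$, and let $a\in L$. Let $1<R<R'$, where $R'\in|L^\times|$ and $R$ has order $e$ modulo $|L^\times|$. Suppose that $V$ has exactly $2e$ points with $|\beta_x-a|<R'$, and that they are at distance $R$ from $a$ and from each other. Then each of them is at distance at most $1$ from exactly one point of $V'$.
\end{cor}

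\begin{proof}
Write $|L^\times|=Q^{\Z}$ with $Q>1$, and $R=Q^{h/e}$. Let $s_-<h/e<s_+$ be the neighbours of $h/e$ among the fractions of denominator less than $e$. Their denominators $k_\pm$ satisfy
\[
s_\pm=\frac he\pm\frac1{ek_\pm},\qquad hk_\pm\equiv\mp1\pmod e .
\]
Every fraction in $(s_-,s_+)$ other than $h/e$ has denominator greater than $e$. Put $\rho_\pm=Q^{s_\pm}$. Then $\rho_+\le R'$, and $\rho_->1$ unless $h=1$, in which case $\rho_-=1$. Proposition \ref{P:sphere} applies to $\rho_+$, and to $\rho_-$ if $h>1$, over totally ramified extensions of $L$ of degree $k_\pm$.

Put $z_x=\beta_x-a$, and call $x$ \emph{near} if $|z_x|<\rho_+$. By part (1) for $\rho_+$, the representation $V'$ has $2e$ near points. None of them has $|z_x|\le\rho_-$, by part (1) for $\rho_-$ or by Proposition \ref{P:tame}. Let $M_k=\sum n_xz_x^k$ and $N=\prod z_x^{n_x}$, both taken over the near points.

The points which are not near satisfy
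\[
\Big|\prod z_x^{n_x}-1\Big|\le\rho_+^{-1},\qquad \Big|\sum n_xz_x^{-k}\Big|\le\rho_+^{-k-1}\quad(k\ge1).
\]
For the outer points this is part (2). For the clusters it follows from part (1) by expanding around $b$. Using \eqref{E:P} with $c=a$, we obtain
\begin{equation}\label{E:plus}
|N-1|<1,\qquad |M_1|\le1,\qquad |M_k|<\rho_+^{k-1}\quad(k\ge2).
\end{equation}
If $h>1$, part (2) for $\rho_-$ also gives
\begin{equation}\label{E:minus}
|N-1|<\rho_-^{-1},\qquad|M_{-k}|<\rho_-^{-k-1}\quad(k\ge1).
\end{equation}

The number of points of $V'$ with $|z_x|=Q^s$ is a multiple of the denominator of $s$. So if a near point of $V'$ had $|z_x|\ne R$, all $2e$ of them would have this same absolute value. This contradicts $|N|=1$.

Thus the leading terms of the near $z_x$ form two $\mu_e$-orbits for $V$ and two for $V'$. Let $y_1,y_2$ and $y_1',y_2'$ be their $e$-th powers. By assumption $y_1\ne y_2$. Since $hk_+\ge e-1$, we have $\rho_+^{e-1}\le R^e$. Hence \eqref{E:plus} gives $y_1+y_2=y_1'+y_2'$ and $y_1y_2=y_1'y_2'$. Therefore there is a unique bijection $x\mapsto x'$ between the near points of $V$ and of $V'$ such that $\delta_x=z_{x'}-z_x$ satisfies $|\delta_x|<R$. It is $W_L$-equivariant.

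The $I_L$-orbits of near points have size $e$. Suppose that $J=\max|\delta_x|>1$. Then $J=Q^{j/e}$ for an integer $j$ with $0<j<h$. Choose $1\le i_+\le e$ with $i_+\equiv jk_+\pmod e$, and put $i_-=e-i_+$. Then $i_-\equiv jk_-\pmod e$ and $i_\pm\le jk_\pm$. Consequently
\[
\rho_+^{i_+}\le JR^{i_+},\qquad \rho_-^{-i_-}\le JR^{-i_-}.
\]
Let $u_i=\sum\delta_xz_x^i$, summed over the near points of $V$. Modulo elements of absolute value less than $JR^i$, we have $M_{i+1}\equiv-(i+1)u_i$ for $i\ne-1$, and $N-1\equiv-u_i$ for $i=-1$. So \eqref{E:plus} and \eqref{E:minus} imply $|u_i|<JR^i$ for $i=i_+$ and for $i=i_+-e$.

Since $JR^{i_+}\in|L^\times|$, the class of $\delta_xz_x^{i_+}$ modulo elements smaller than $JR^{i_+}$ is constant on each of the two $I_L$-orbits. Its two values $w_1,w_2$ are not both zero. But we have shown that $w_1+w_2=0$ and $w_1/y_1+w_2/y_2=0$. This is impossible, as $y_1\ne y_2$. Hence $J\le1$.
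\end{proof}

\subsection{Proof of Proposition \ref{P:sphere}}
Choose $t\in L$ with $|t|=\rho$. For a cluster $\mathcal C$, let $u_{\mathcal C}\in k_\Omega$ be the common residue of $(\beta_x-a)/t$ for $x\in\mathcal C$. We use the elements $c=a+tu$, where $u\in\cO_L$ and the residue $\bar u$ differs from every $u_{\mathcal C}$. At most $54$ residues are excluded.

By \eqref{E:P}, the rational function $\prod_{\mathcal C}(u_{\mathcal C}-\bar u)^{S_0(\mathcal C)}$ is constant on the remaining residues. Its degree is bounded and $q$ is large. So $S_0(\mathcal C)=0$ for every $\mathcal C$, and then $T_0\in U_\Omega^1$.

The description of $\kappa$ shows that
\[
\kappa(c)={\rm const}\cdot\prod_{\mathcal C}\omega_{\mathcal C}(u_{\mathcal C}-\bar u).
\]
Here $\mathcal C$ runs over the clusters modulo $W_L$, and $\omega_{\mathcal C}$ is a character of $k_L(u_{\mathcal C})^\times$. These characters have order prime to $p$, whereas the values of $\psi_L$ have $p$-power order. By \eqref{E:master}, both $\kappa(c)$ and $\psi_L(\Phi(c))$ are therefore independent of $c$.

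\subsubsection{The proof of (1) and (2)}
Choose $b$ for each cluster. By \eqref{E:Taylor},
\begin{equation}\label{E:Laurent}
\Phi(c)={\rm const}+\sum_{\mathcal C}\Big(S_1\log(b-c)+\sum_{k\ge2}\frac{(-1)^kS_k}{k(k-1)(b-c)^{k-1}}\Big)-(c-a)\log T_0+\sum_{k\ge1}\frac{T_k(c-a)^{k+1}}{k(k+1)} .
\end{equation}
Define the \emph{sizes} of the non-constant terms to be $|S_k|\rho^{1-k}$ $(k\ge1)$, $|\log T_0|\rho$ and $|T_k|\rho^{k+1}$ $(k\ge1)$. Let $M$ be the largest size. We may assume $M\ge1$.

The numbers $S_kt^{-k}$ and $T_kt^k$ are signed power sums of at most $54$ elements of $\fp_\Omega$. The linear recurrence for power sums shows that the $k$-th size is at most $M|\varpi_\Omega|^{k-54}$, where $\varpi_\Omega$ is a prime element of $\Omega$. Since $p$ is large, the terms with $k>54$ stay smaller than $M$ even after their denominators are included.

Suppose $M>1$. Differentiate \eqref{E:Laurent} and divide $t\Phi'(c)$ by an element of absolute value $M$. The reduction is a rational function of $\bar u$ of bounded degree. It is non-zero, by uniqueness of partial fractions. So we can choose $c$ with $|\Phi'(c)|=M/\rho$. Note that $\Phi'(c)=-\log P(c)\in L$.

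Expanding around the points $b$ and $a$ gives $|\sum_xn_x(\beta_x-c)^{1-j}|\le M\rho^{-j}$ for $j\ge2$. Let $h\in L$ with $|h|\le\rho/M$. In the expansion of $\Phi(c+h)$ given by \eqref{E:Taylor}, the term of degree $j\ge2$ has absolute value at most $M^{1-j}|j(j-1)|^{-1}<1$. Hence
\[
\Phi(c+h)-\Phi(c)\equiv h\Phi'(c)\pmod{\fp_L}.
\]
The right side runs over $k_L$. This contradicts the constancy of $\psi_L\circ\Phi$.

Thus $M=1$. The terms $S_1\log(b-c)$ then lie in $\fp_\Omega$. For a fixed $c_0$, the reduction of $\Phi(c)-\Phi(c_0)$ is a rational function $\mathcal R(\bar u)$ of bounded degree. Its non-constant partial fractions are the reductions of the other terms of size one. It is defined over $k_L$, because it takes values in $k_L$ at all but boundedly many points of $k_L$. If $\mathcal R$ were non-constant, Weil's bound \cite{We} would give $\sum_{\bar u}\psi_L(\mathcal R(\bar u))=O(|k_L|^{1/2})$. But every summand is $1$. So $\mathcal R$ is constant, which proves (1) and (2).

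\subsubsection{The proof of (3)}
By (1), the cluster is $\mathcal C=\{x,x'\}$ and $|\beta_x-\beta_{x'}|\le1$. An element of $W_F$ fixing one of these points sends the other into $\mathcal C$, and hence fixes it. So $K_x=K_{x'}$, and $\theta_{x'}/\theta_x$ is tamely ramified.

Since $\kappa$ is constant, Weil's bound for multiplicative character sums shows that every $\omega_{\mathcal C}$ is trivial. The stabilizer of $x$ in $W_L$ is that of $u_{\mathcal C}$, so the residue field of $K_xL$ is $k_L(u_{\mathcal C})$. The factors $g_{K_xL}$ of $x$ and $x'$ cancel. Hence $\omega_{\mathcal C}$ is the restriction of $(\theta_{x'}/\theta_x)\circ N_{K_xL/K_x}$ to the units. Finally, $K_xL/K_x$ is unramified by the assumption on $e(L/F)$, so the norm is surjective on units. This proves (3).\qed

\section{Upper bounds}\label{S:3}

\begin{thm}\label{T:upper}
We have $m(F_4,F)\le m(E_6,F)\le11$, $m(E_7,F)\le27$ and $m(E_8,F)\le120$.
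\end{thm}

The first inequality holds because the standard representation of $E_6$ restricts to $26+1$ on $F_4$.

\subsection{Galois action on the weights}\label{SS:torus}
Let $\lambda:W_F\to\hG$ be the homomorphism $w\mapsto\phi(w,{\rm diag}(|w|^{1/2},|w|^{-1/2}))$, and put $V=V_\phi=r\circ\lambda$. The finite $p$-group $\lambda(P_F)$ normalizes a maximal torus \cite{BS}. It lies in that torus, since $p$ does not divide the order of the Weyl group $W$. So it is central in its connected centralizer $\mathcal M$.

The group $\lambda(I_F)$ acts on $\mathcal M$ through a finite cyclic group. The identity component of its fixed points has a maximal torus $\mathcal T_0$ which is stable under Frobenius \cite[Theorem 7.5]{St}. The centralizer $\mathcal T$ of $\mathcal T_0$ in $\mathcal M$ is a maximal torus \cite[Th\'eor\`eme 1.8]{DM}. It contains $\lambda(P_F)$ and is normalized by $\lambda(W_F)$.

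Let $\Lambda$ be the character lattice of $\mathcal T$, and let $H$ be the image of $W_F$ in $W$. The image $\langle\sigma\rangle$ of $I_F$ is a cyclic normal subgroup with cyclic quotient. In particular $H$ is supersolvable, so its Sylow subgroup for the largest prime dividing $|H|$ is normal. Since no root of $\mathcal M$ is trivial on $\mathcal T_0$, we have:
\begin{equation}\label{E:fixed}
\text{if an $H$-stable subspace of $\Lambda_\Q$ contains a root trivial on $\lambda(P_F)$, then $\sigma$ fixes a non-zero vector in it.}
\end{equation}

The non-zero weights of $r$ have multiplicity one. The $H$-orbit of such a weight $\mu$ contributes a summand $\Ind_{K_\mu}\theta_\mu$ of $V$.

\subsection{The groups $E_7$ and $E_8$}
For $E_8$, the zero weight space is a summand of dimension $8$. So $\dim V_{>120}\le240$, and Lemma \ref{L:large} applies.

For $E_7$, suppose that level $27$ does not suffice. By Lemma \ref{L:large}, there is a parameter for which every orbit of weights has size $28$ or $56$. Then $H$ has a normal subgroup of order $7$. We may assume that it is generated by the cycle $(1\,2\cdots7)$ in $W(A_7)$. The weights are $\pm(e_i+e_j)$ with $1\le i<j\le8$ and $\sum e_i=0$. The group $H$ preserves the line fixed by this cycle, and hence the length of the projection to that line. This length separates the $14$ weights with $j=8$ from the others, which is a contradiction.

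\subsection{Large orbits for $E_6$}\label{SS:orbits}
Now let $\hG$ be of type $E_6$. We regard the $27$ weights as the points of $V$. Their positions extend to an equivariant homomorphism $\beta:\Lambda\to\Omega/\cO_\Omega$. For an $H$-stable subspace $Y$ of $\Lambda_\Q$, let $R(Y)$ be the maximum of $1$ and the numbers $|\beta_v|$ for $v\in\Lambda\cap Y$.

The weights sum to zero and satisfy $(\mu,\mu)=4/3$. For $\mu\ne\mu'$ we have $(\mu,\mu')\in\{1/3,-2/3\}$. A \emph{triangle} is a set of three weights with sum zero.

\begin{lm}\label{L:generic}
Suppose $R(Y)>1$. If $v\in\Lambda\cap Y$ satisfies $(v,v)\le4$ and $Hv$ spans $Y$, then $|\beta_v|=R(Y)$.
\end{lm}

\begin{proof}
The vectors with $|\beta_v|<R(Y)$ form a proper $H$-stable subgroup of $\Lambda\cap Y$ of $p$-power index. The subgroup generated by $Hv$ has bounded index, and $p$ is large.
\end{proof}

\begin{lm}\label{L:orbits}
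Suppose $\dim V_{>11}\ge24$. Then one of the following holds.
\begin{itemize}
\item[(I)] $H$ is transitive on the weights and $V$ is irreducible. Moreover $R(\Lambda_\Q)>1$, and the $27$ points are at distance $R(\Lambda_\Q)$ from $0$ and from each other.
\item[(II)] $H$ stabilizes a triangle $\Delta$, and the other weights form orbits of size $12$ or $24$. Each $\mu\notin\Delta$ lies in a unique triangle $\{\mu,\mu^*,\alpha(\mu)\}$ with $\alpha(\mu)\in\Delta$. The Sylow $3$-subgroup $\langle y\rangle$ of $H$ is normal of order $3$, and its orbits are triangles. The space $\Delta^\perp$ is irreducible, and $\mu\mapsto\mu^*$ is the unique central involution of $H$.
\end{itemize}
\end{lm}

\begin{proof}
The orbits of size at least $12$ cover at least $24$ weights. Recall that $|W|=2^7\cdot3^4\cdot5$ and that the elements of $W$ have order at most $12$. An element of order $5$ fixes two weights. So if $5$ divided $|H|$, normality of the Sylow subgroup would force an orbit of size $25$, which is impossible. Hence the large orbits have sizes $27$, or $24$, or $12+12$.

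Suppose $H$ is transitive. Its Sylow $3$-subgroup is metacyclic of order at least $27$, so it contains an element of order $9$. Thus $\Lambda_\Q$ is irreducible. If $R(\Lambda_\Q)=1$, then $\sigma=1$ by \eqref{E:fixed}, and the cyclic group $H$ could not be transitive. Lemma \ref{L:generic} now gives the distances. In particular the $27$ characters of $P_F$ are distinct, so $V$ is irreducible.

Otherwise, let $v$ be the sum of the three remaining weights. For the other $24$ weights $\mu$, the numbers $(\mu,v)$ are integers which are constant on orbits, and their sum is $-(v,v)$. So $12$ divides $(v,v)$. As $(v,v)\le6$, we get $v=0$, and the three weights form a triangle $\Delta$.

Each $\mu\notin\Delta$ has product $-2/3$ with exactly one $\alpha(\mu)\in\Delta$. Put $\mu^*=-\mu-\alpha(\mu)$. The projections $\bar\mu=\mu+\alpha(\mu)/2$ to $\Delta^\perp$ are the $24$ short roots of $F_4$. In this way $H$ embeds in $W(F_4)$.

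The Sylow $3$-subgroup of $H$ is normal, so all its orbits on the short roots have size $3$. A Sylow $3$-subgroup of $W(F_4)$ has order $9$, lies in $W(A_2)\times W(\widetilde A_2)$, and has orbits of size $9$. Hence the Sylow subgroup $\langle y\rangle$ of $H$ has order $3$. If $y$ had a non-zero fixed vector in $\Delta^\perp$, then $H$ would preserve the six short roots of $\widetilde A_2$. Therefore $1+y+y^2=0$ on $\Delta^\perp$, and $(\bar\mu,y\bar\mu)=-1/2$. This forces $\alpha(y\mu)\ne\alpha(\mu)$. So $y$ permutes $\Delta$ cyclically, and all its orbits are triangles.

If $\Delta^\perp$ were reducible, it would be a sum of two planes. On each of them $H$ would act through the dihedral group of order $12$. A Sylow $2$-subgroup of $H$ would be elementary abelian and metacyclic, and hence of order $4$. Then $|H|=12$ and $H$ would act freely on the short roots. It would also contain an involution other than $-1$. Such an involution normalizes $\langle y\rangle$, so its fixed space is a plane. After conjugation it is a signed permutation in $W(B_4)$, and it fixes some $e_i$ or some $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$. This is a contradiction.

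Finally, a Sylow $2$-subgroup of $H$ has order at least $4$. So it has a central involution which commutes with $y$. This involution is central in $H$. By irreducibility, every central involution is $-1$ on $\Delta^\perp$, that is, it sends $\mu$ to $\mu^*$.
\end{proof}

In case (II), write $V=A\oplus B$, where $A$ is the sum of the weight spaces of $\Delta$. Then $A=V_{\le11}$ and $B=V_{>11}$. Fix $\mu\notin\Delta$, and put $K=K_\mu$, $\alpha=\alpha(\mu)$ and $L_0=K_\alpha$. Let $K_2$ and $K_3$ be the fields corresponding to the stabilizers of $\{\mu,\mu^*\}$ and $\{\mu,y\mu,y^2\mu\}$. Then $[L_0:F]=3$ and $[K:K_i]=i$. Each of $L_0/F$ and $K/K_3$ is ramified if and only if $y\in\langle\sigma\rangle$.

The invariant line in ${\rm Sym}^3r$ is spanned by a vector which involves the monomial of every triangle. So the stabilizer of a triangle fixes that monomial. Since transfer corresponds to inclusion of multiplicative groups, we obtain
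\begin{equation}\label{E:cubic}
\theta_\mu|_{K_3^\times}=1,\qquad \theta_\mu|_{K_2^\times}=\theta_\alpha^{-1}\circ N_{K_2/L_0},\qquad\theta_\alpha|_{F^\times}=1 .
\end{equation}

\subsection{Proof of Theorem \ref{T:upper} for $E_6$}
Suppose that $V=V_\phi$ and $V'=V_{\phi'}$ are $\gamma$-equivalent to level $11$ but not isomorphic. By Lemma \ref{L:large}, $\dim V_{>11}=\dim V'_{>11}\ge24$. So both are in case (I) or both are in case (II).

We use the following remark repeatedly. Suppose a $W_L$-stable set of points is at distance $R$ from $a\in L$, and its members are at distance $R$ from each other. Then its $I_L$-orbits have size equal to the order of $R$ modulo $|L^\times|$.

\subsubsection{The proof in case (I)}
The common size $e$ of the inertia orbits divides $27$ and is at most $12$. Hence $e\le9$. Apply Proposition \ref{P:sphere}-(3) with $L/F$ totally ramified of degree $e$, $a=0$ and $\rho=R(\Lambda_\Q)$. We find $V=\Ind_K\theta_\mu$ and $V'=\Ind_K\theta_\mu\eta$ with $\eta$ unramified. The equalities $\varepsilon(V)=\varepsilon(V')$ and $\det V=\det V'$ give $\eta(\beta_\mu)=\eta(\varpi)=1$. Since $|\beta_\mu|$ and $|\varpi|$ generate $|K^\times|$, we get $\eta=1$, a contradiction.

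\subsubsection{The proof in case (II)}
We have $A\simeq A'$, and we apply \S\,\ref{S:2} to $B$ and $B'$. Put $R=R(\Delta^\perp)$, $R'=R(\Q\Delta)$ and $\xi=-\beta_\alpha/2\in L_0$.

\medskip
\noindent{\bf Case (1): $R=1$.}
The space $\Delta^\perp$ contains a root system of type $D_4$. By \eqref{E:fixed} and irreducibility, $\sigma=1$. So $H$ is cyclic of order $12$, and $K/F$ is unramified of degree $12$. By \eqref{E:cubic}, $\theta_\mu(\varpi)=1$ for every $\mu\notin\Delta$.

Apply Proposition \ref{P:tame} with $L=L_0$ and with $a$ each of the conjugates of $\xi$. It gives $B|_{I_F}\simeq B'|_{I_F}$. In particular $P_F$ has at most three distinct characters on $B'$. By Lemma \ref{L:generic}, $V'$ is also in Case (1). Thus $B$ and $B'$ are sums of representations induced from characters of $K^\times$ trivial on $\varpi$, and they agree on inertia. Hence $B\simeq B'$, a contradiction.

\medskip
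\noindent{\bf Case (2): $R>1$ and $R\ge R'$.}
The spaces $\Q\Delta$ and $\Delta^\perp$ are irreducible and not isomorphic. So the $H$-orbit of a weight of $B$, or of a difference of two such weights, spans $\Delta^\perp$ or $\Lambda_\Q$. By Lemma \ref{L:generic}, the $24$ points are at distance $R$ from $0$ and from each other. Let $e\le12$ be the order of $R$ modulo $|F^\times|$.

If $e\le11$, apply Proposition \ref{P:sphere}-(3) with $L/F$ totally ramified of degree $e$, $a=0$ and $\rho=R$. If $e=12$, apply Corollary \ref{C:Farey} with $L=F$ and $a=0$. In the latter case $K/K_3$ is ramified.

\medskip
\noindent{\bf Case (3): $R'>R>1$.}
By Lemma \ref{L:generic}, the eight points with $\alpha(\mu)=\alpha$ are at distance $R$ from $\xi$ and from each other. The other sixteen are at distance $R'\in|L_0^\times|$ from $\xi$. The order $e$ of $R$ modulo $|L_0^\times|$ divides $8$. It is not $8$, because the $2$-part of $\sigma$ commutes with $y$ and $W$ has no element of order $24$.

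If $e\le2$, apply Proposition \ref{P:sphere}-(3) with $L/L_0$ totally ramified of degree $e$, $a=\xi$ and $\rho=R$. If $e=4$, apply Corollary \ref{C:Farey} with $L=L_0$ and $a=\xi$. In the latter case $\langle\sigma\rangle$ contains the central involution, so $K/K_2$ is ramified.

\medskip
In Cases (2) and (3), we have found a $W_F$-equivariant bijection $\mu\mapsto\mu'$ from the points of $B$ to those of $B'$ such that $\eta=\theta_{\mu'}/\theta_\mu$ is tamely ramified. Moreover $\eta$ is unramified unless Corollary \ref{C:Farey} was used. It remains to prove that $\eta=1$.

The group $H$ acts faithfully on the $24$ points, and $\langle y\rangle$ and the involution $*$ are determined by this action. So $V$ and $V'$ give the same fields $K_2$ and $K_3$. By \eqref{E:cubic}, $\eta$ is trivial on $K_3^\times$. If $\eta$ and $K/K_3$ are both unramified, we are done. Otherwise either $K/K_3$ is ramified, or $R'>1$ and $K/K_2$ is ramified. We claim that $\eta$ is then trivial on $K_2^\times$.

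Suppose $R'>1$. Then $A$ is a sum of three distinct characters of $P_F$. The weights $\alpha(\mu)$ and $\alpha(\mu')$ have the same position, namely $-\beta_\mu-\beta_{\mu^*}$ modulo $\cO_\Omega$. So the isomorphism $A\simeq A'$ identifies their fields and characters, and the claim follows from \eqref{E:cubic}.

Suppose $R'=1$. Then $L_0/F$ is totally ramified, and $\theta_\alpha$ is tamely ramified and trivial on $F^\times$. Hence $\theta_\alpha=\nu\circ N_{L_0/F}$, where $\nu$ is the only unramified character occurring in $A$. The same holds for $A'$, and the claim again follows from \eqref{E:cubic}.

One of $K_2$ and $K_3$ has the same residue field as $K$. So $\eta$ is unramified. Its order divides both $2$ and $3$. Hence $\eta=1$ and $V\simeq V'$. This contradiction proves the theorem.\qed

\section{Lower bounds}\label{S:4}

\subsection{Construction of parameters}\label{SS:construction}
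We use a construction modelled on the simple wild and epipelagic parameters of \cite{GR} and \cite{RY}. Let $(\hG,e)$ be $(F_4,12)$ or $(E_6,9)$. Fix a maximal torus $\mathcal T$ with character lattice $\Lambda$. Let $w_0\in W$ have the $e$-th cyclotomic polynomial as its characteristic polynomial.

Let $X=\overline k_F\cdot\varpi^{-1/e}$. We represent its elements by Teichm\"uller lifts. Each $b\in X$ defines a character of $P_F$, by restriction of $z\mapsto\psi_{F(b)}(b\log z)$. This assignment is additive and equivariant. The group $W_F$ acts on $X$ through $\Gamma=\mu_e\rtimes\Z$.

Since $w_0$ is conjugate to $w_0^q$ in $W$, there is a homomorphism $\iota:\Gamma\to W$ mapping $\mu_e$ onto $\langle w_0\rangle$. The space ${\rm Hom}_{\mu_e}(\Lambda,X)$ is a line over $\overline k_F$ with a semilinear Frobenius action. Hence there is a non-zero $\Gamma$-equivariant homomorphism $\beta:\Lambda\to X$.

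Every such pair $(\iota,\beta)$ comes from a parameter with finite image. Indeed, lift $w_0$ to $\dot w_0\in N(\mathcal T)$. As $\mathcal T^{w_0}$ is finite, all lifts of $w_0^q$ are conjugate under $\mathcal T$. So the image of an arithmetic Frobenius under $\iota$ has a lift which conjugates $\dot w_0$ to $\dot w_0^q$. This defines a homomorphism $W_F/P_F\to N(\mathcal T)$. Its image is finite, because a power of the Frobenius lift lies in $\mathcal T^{w_0}$. On the other hand, $\beta$ defines an equivariant homomorphism $P_F\to{\rm Hom}(\Lambda,\mu_p)\subset\mathcal T$. The two combine, since $W_F$ splits over $P_F$ \cite{Iw}.

\subsection{The group $F_4$}

\begin{prop}\label{P:F4}
We have $m(F_4,F)\ge11$.
\end{prop}

\begin{proof}
Let $(\iota,\beta)$ be as above with $e=12$, and let $\zeta\in\overline k_F^\times$ have order $8$. For $g\in\Gamma$ we have $\zeta^{-1}g\zeta\in\mu_4g$ as an automorphism of $X$. So $\iota'(g)=\iota(\zeta^{-1}g\zeta)$ and $\beta'=\zeta\beta$ form a second pair. Write the two resulting representations as $V=V_0\oplus B$ and $V'=V_0'\oplus B'$, where $V_0$ and $V_0'$ are the zero weight spaces.

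The Weyl group acts on the zero weight space through the group $S_3$ permuting the triangle $\Delta$ of \S\,\ref{SS:orbits}. As in the proof of Lemma \ref{L:orbits}, $w_0^4$ maps to a $3$-cycle. Hence $w_0^3$ maps to the identity, and $V_0\simeq V_0'$. In particular $\det B=\det B'$.

The numbers $\beta_\mu^{12}$ take a value $y_i$ on each of the two $w_0$-orbits of non-zero weights. The space $\Lambda_\Q$ is a line over $\Q(\mu_{12})$. So $y_2/y_1$ is a reduction of $u^{12}$ for a fixed $u\in\Q(\mu_{12})^\times$. This field has no element with $u^{12}=-1$. As $p$ is large, $y_1$, $y_2$ and $y_1+y_2$ are all non-zero. For $V'$ the values are $-y_1$ and $-y_2$. Hence $V\not\simeq V'$.

It remains to show that $\varepsilon(B\otimes\tau)=\varepsilon(B'\otimes\tau)$ for irreducible $\tau$ of dimension at most $10$. This suffices, since the $L$-factors are trivial and unramified twists of $\tau$ are included. We use two known results.
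\begin{itemize}
\item[(a)] A virtual orthogonal Galois representation of dimension zero, with trivial determinant and trivial second Stiefel--Whitney class, has $\varepsilon=1$ \cite{De76}.
\item[(b)] Let $\theta$ be as in \eqref{E:epsilon}, and let $D$ be a tamely ramified virtual representation of $W_K$ of dimension zero. Then $\varepsilon(D\otimes\theta)=\det D(\beta)^{-1}$ \cite{DH}.
\end{itemize}

Suppose $\tau$ is tamely ramified. Since $F_4$ is simply connected, $V$ and $V'$ lift to ${\rm Spin}_{26}$. So (a) gives $\varepsilon(B)=\varepsilon(B')$. By (b),
\[
\varepsilon(B\otimes\tau)=\varepsilon(B)^{\dim\tau}\,\det\tau\Big(\prod_\mu\beta_\mu\Big)^{-1}.
\]
The same formula holds for $B'$. The two products agree because $\zeta^{24}=1$.

Otherwise $\tau=\Ind_L\chi$, where $[L:F]\le10$ and $\chi(z)=\chi_0(z)\psi_L(-c\log z)$ with $|c|\ge q^{1/10}$. Let $B^0$ be obtained from $B$ by replacing each $\theta_\mu$ by $\theta_{\mu,0}$. Since $|\beta_\mu|=q^{1/12}<|c|$, formula \eqref{E:epsilon} gives
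\[
\varepsilon(B|_{W_L}\otimes\chi)=\varepsilon(B^0|_{W_L}\otimes\chi)\,\psi_L\Big(\sum_\mu\big(f(-c)-f(\beta_\mu-c)\big)\Big).
\]
Now $\sum_\mu\beta_\mu^k=0$ unless $k=12i$ for some $i$, and then $|\beta_\mu^kc^{1-k}|\le q^{-(2i-1)/10}$. By \eqref{E:Taylor}, the argument of $\psi_L$ lies in $\fp_L$. The same is true for $B'$. Finally, $\sum_\mu\beta_\mu=0$ implies $\det B^0=\det B=\det B'=\det B'^0$. The assertion follows from (b).
\end{proof}

\subsection{The groups $E_7$ and $E_8$}
Examples based on opposite unramified twists of two constituents are familiar for the classical groups and $G_2$ (compare \cite{ALST} and \cite{AS}). Here the twists must also leave the small constituents unchanged.

\begin{prop}\label{P:E7}
Assume $q\not\equiv\pm1\pmod9$. Then $m(E_7,F)\ge27$ and $m(E_8,F)\ge54$.
\end{prop}

\begin{proof}
Take the $E_6$-parameter of \S\,\ref{SS:construction}, and let $U$ be its standard representation. The order of $q$ modulo $9$ is divisible by $3$, so $27$ divides $|H|$. An element of order $3$ in $H$ acts semilinearly on the $\Q(\mu_9)$-line $\Lambda_\Q$. Its fixed space therefore has dimension at most $2$. In the stabilizer $W(D_5)$ of a weight, every element of order $3$ has a fixed space of dimension $4$. So a Sylow $3$-subgroup of $H$ acts freely on the weights, and $H$ is transitive.

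Put $d=1/9$. By Lemma \ref{L:generic}, $U|_{I_F^d}$ is a sum of $27$ distinct, non-trivial, conjugate characters. This set of characters has odd size, so it is not stable under inversion. It is therefore disjoint from its inverse.

Call a semisimple representation $\Sigma$ of $W_F$ \emph{transverse} if $\Sigma|_{I_F^d}$ contains none of these characters and none of their inverses. For $\Sigma$ transverse and irreducible, all slopes of $U\otimes\Sigma$ and $U^\vee\otimes\Sigma$ equal the maximum of $d$ and the slope of $\Sigma$. So these two representations have trivial $L$-factors and equal conductors. It follows that, for every transverse $\Sigma$,
\begin{equation}\label{E:transverse}
\gamma\left(s,(U\nu\oplus U^\vee\nu^{-1})\otimes\Sigma,\psi\right)\ \text{ is independent of the unramified character $\nu$.}
\end{equation}

The homomorphism $E_6\times\C^\times\to E_7$ gives parameters with standard representation
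\[
V(\nu)=U\nu\oplus U^\vee\nu^{-1}\oplus\nu^{3}\oplus\nu^{-3}.
\]
Every $\tau$ of dimension at most $26$ is transverse. So $V(\nu)$ and $V(\nu^{-1})$ are $\gamma$-equivalent to level $26$. Take $\nu$ unitary with $\nu^{54}\ne1$. Then $U\nu$ is isomorphic to neither $U\nu^{-1}$ nor $U^\vee\nu$. Hence $V(\nu)\not\simeq V(\nu^{-1})$.

For $E_8$, let $\nu$ be the unramified quadratic character and let $E/F$ be a ramified quadratic extension. Choose a character $\chi$ of $E^\times$ which is trivial on $1+\fp_E^2$ but not on $U_E^1$, such that $\pi=\Ind_E\chi$ has determinant $\nu$. This is possible because $F^\times\cap U_E^1\subset1+\fp_E^2$.

Use the homomorphism $E_6\times\SL_3\to E_8$, under which
\[
248=(78,1)+(1,8)+(27,3)+(27^\vee,3^\vee).
\]
Take the two $\SL_3$-parameters $\pi\oplus\nu$ and $(\pi\oplus\nu)^\vee=\pi\nu\oplus\nu$. The resulting representations $V$ and $V'$ satisfy
\[
V-V'=(U\oplus U^\vee\nu)\otimes\pi-(U\nu\oplus U^\vee)\otimes\pi .
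\]
The argument for \eqref{E:transverse} shows that $V$ and $V'$ have the same gamma factor against $\tau$ whenever $\pi\otimes\tau$ is transverse.

If $\pi\otimes\tau$ is not transverse, then $\tau|_{I_F^d}$ contains a character $\upsilon\chi^{-1}$, where $\upsilon$ occurs in $U$ or $U^\vee$. The stabilizer of this character fixes its restriction $\chi^{-1}$ to $I_F^{1/2}$. So the stabilizer lies in $W_E$, and then it fixes $\upsilon$. Its index is divisible by $2$ and by $27$, whence $\dim\tau\ge54$. Thus $V$ and $V'$ are $\gamma$-equivalent to level $53$.

The same count over the unramified quadratic extension shows that $U\otimes\pi$ remains irreducible there. So $U\otimes\pi\not\simeq U\nu\otimes\pi$. Also $U\otimes\pi\not\simeq U^\vee\otimes\pi$, since their restrictions to $I_F^d$ are disjoint. Hence $V\not\simeq V'$.
\end{proof}

\appendix
\section*{Appendix}
We prove Proposition \ref{P:tame}. The use of exponential sum sheaves to separate tame representations over large residue fields goes back to Yun's appendix to \cite{NZ}. We need a version which allows an unknown constant and an unknown translation.

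\begin{proof}[Proof of Proposition \ref{P:tame}]
Put $k=k_L$. Let $\chi_0$ run over the characters of $k^\times$, extended to $L^\times$ trivially on a fixed prime element. By \eqref{E:epsilon}, the wildly ramified parts of $V|_{W_L}\otimes\chi_a\chi_0$ and $V'|_{W_L}\otimes\chi_a\chi_0$ have a ratio of gamma factors of the form ${\rm const}\cdot\chi_0(u)$, for some $u\in k^\times$.

An irreducible tamely ramified representation is induced from a character of an unramified extension. For all but at most one $\chi_0$, its twisted gamma factor is a constant times a Gauss sum.

Cancel the pairs of tame constituents which agree on inertia, and suppose that something remains. We obtain \'etale $k$-algebras $\mathcal E$ and $\mathcal E'$, of dimensions $n,n'\le27$ with $n+n'>0$. We also obtain characters $\theta$ and $\theta'$ of their unit groups, whose associated sets of characters of tame inertia are disjoint. For a character $\chi$ of $k^\times$, put
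\[
G(\chi)=\sum_{z\in\mathcal E^\times,\ z'\in\mathcal E'^\times}\theta(z)\theta'(z')^{-1}\chi(Nz/Nz')\,\psi_L({\rm tr}\,z-{\rm tr}\,z').
\]
We always have $|G(\chi)|\le|k|^{(n+n')/2}$. The equality of gamma factors says that there is $v\in k^\times$ with the following property: for all but at most $54$ characters $\chi$, the number $\chi(v)^{-1}G(\chi)$ equals a constant of absolute value $|k|^{(n+n')/2}$. Hence
\[
\Big|\sum_\chi\chi(v)^{-1}G(\chi)\Big|\ge(|k|-109)\,|k|^{(n+n')/2}.
\]

On the other hand, this sum is $|k|-1$ times an exponential sum over the variety $Nz=vNz'$. Over $\overline k$, this variety and its rank one sheaf are those which define Katz's hypergeometric sheaf of type $(n,n')$. For disjoint characters, the cohomology with compact supports is concentrated in degree $n+n'-1$ and has dimension at most $\max(n,n')$ \cite[Theorem 8.4.2]{Ka}. By \cite{De80}, its weights are at most $n+n'-1$. Therefore the sum has absolute value at most $27\,|k|^{(n+n'+1)/2}$. Since $|k|\ge p$ is large, the two estimates are incompatible.
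\end{proof}

\end{document}
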